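\documentclass[10pt]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Generic asphericity of pro-$p$ presentations\\ and a question of Serre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\textbf{Keywords}: One-relator pro-$p$ groups, cohomological dimension,
relation modules, Fox calculus. \\

\textbf{MSC}: 20E18, 20J05 \\

\begin{abstract}
Serre asked in 1963 whether Lyndon's theorem on one-relator groups extends to
pro-$p$ groups. As corrected by Gildenhuys, the question is whether a
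one-relator pro-$p$ group has cohomological dimension at most $2$ unless it can
be defined by a $p$-th power. The criteria coming from Labute's method require
the relator not to be too close to a $p$-th power.

We prove a theorem of Bertini type which has no such restriction. Let $F$ be a
non-abelian free pro-$p$ group of finite rank, $r$ any element of $F$, and $A$
any closed normal subgroup, however small. Then for almost every $x\in A$,
either the group defined by $rx$ has cohomological dimension at most $2$, or $A$
maps trivially to it. The same holds for all presentations of positive
deficiency. We also extend Lyndon's theorem to the pro-$p$ completion of every
residually-$p$ one-relator group. The question for an arbitrary relator is not
settled.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

This work is about the cohomological dimension of pro-$p$ groups with one
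defining relation, and in particular about relators which agree with a $p$-th
power to high order. Its results can be summarized as follows.

\begin{itemize}
\item We show that an almost arbitrary perturbation of a relator, taken inside
a prescribed normal subgroup, gives an aspherical presentation. The only
exception is when the perturbed relator kills that subgroup.

\item We show that Serre's question on torsion-free groups has a positive answer
for almost every relator in a product of two conjugacy classes, provided neither
class is a consequence of the other.

\item We show that a counterexample to Serre's question must have abnormally
large rational Betti numbers in its open subgroups. This answers the question
for the pro-$p$ completions of residually-$p$ one-relator groups.
\end{itemize}

These results fall short of a complete answer. What remains is described in
\S\ref{critique}. \\

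\begin{center} \textit{Serre's question} \end{center}

By a theorem of Lyndon \cite{ly}, a discrete group defined by one relator which
is not a proper power has cohomological dimension at most $2$. Let $F$ be a free
pro-$p$ group of finite rank $d\geq 2$, let $r\in F$, and let $\nc{r}$ be the
closed normal subgroup generated by $r$. In \cite{se}, Serre asked whether
Lyndon's results hold for $G=F/\nc{r}$. Gildenhuys \cite{gi} observed that the
question has to be corrected, because an element such as $w^{p}[y,w^{p}]$ need
not be a $p$-th power but has the same normal closure as $w^{p}$. \\

\textbf{Question (Serre, Gildenhuys):} \emph{If $\cd G>2$, is
$\nc{r}=\nc{w^{p}}$ for some $w\in F$? In particular, is $\cd G\leq 2$ whenever
$G$ is torsion-free?} \\

Labute \cite{la} gave a positive answer when $r$ is not too close to a $p$-th
power, by studying the initial form of $r$ in a graded Lie algebra. The
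difficulty therefore lies with relators $w^{p}x$ in which $x$ is much deeper
than $w^{p}$. A typical case is when $x$ lies far down the lower central series
of $\nc{w}$. The initial form is then that of $w^{p}$ for every choice of
weights, and it gives no information about $x$. \\

\begin{center} \textit{Generic asphericity} \end{center}

Our main result applies to these relators. The words \emph{almost every} refer
both to Haar measure and to Baire category.

\begin{thm}{(See Thm. \ref{main})}\label{i1}
Let $A$ be a closed normal subgroup of $F$, and let $r_{1},\dots,r_{m}\in F$
with $m\leq d-1$. For almost every $(x_{1},\dots,x_{m})\in A^{m}$, the group
$$G=F/\nc{r_{1}x_{1},\dots,r_{m}x_{m}}$$
satisfies $\cd G\leq 2$, unless the image of $A$ in $G$ is trivial.
\end{thm}

The point is that $A$ is arbitrary. When it has infinite index, the coset $rA$
has measure zero in $F$, and it may consist entirely of relators of the
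difficult kind. For one relator the exceptional case is easy to describe.

\begin{cor}{(See Cor. \ref{coset})}\label{i2}
Suppose that $r\notin A$ and that $A\not\subset\nc{r}$. Then
$\cd F/\nc{rx}\leq 2$ for almost every $x\in A$.
\end{cor}

This applies in particular to $r=w^{p}$. Gildenhuys's example has $x$ in
$\nc{w^{p}}$, and the corollary says that this is, almost surely, the only way
for a perturbation to keep the cohomological dimension above $2$. We also treat
a second family, in which the two halves of the relator are fixed up to
conjugacy.

\begin{thm}{(See Thm. \ref{bend})}\label{i3}
Let $u,v\in F$ be such that neither of $\nc{u}$ and $\nc{v}$ contains the other.
For almost every $x\in F$, the group $F/\nc{uxvx^{-1}}$ has cohomological
dimension at most $2$ as soon as it is torsion-free.
\end{thm}

Both theorems come from one statement about families of presentations (Thm.
\ref{bertini}). Its proof uses no filtration. The obstruction to asphericity is
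a module $\pi$ without $p$-torsion, so it can be tested on the representations
in characteristic zero of the finite quotients of $G$. On each irreducible
representation which is non-trivial on $A$, the Fox matrix has maximal rank
outside a proper algebraic subset of the parameters. It follows that $A$ almost
surely acts trivially on $\pi$. But $G$ acts faithfully on $\pi$ whenever $\pi$
is non-zero. \\

\begin{center} \textit{Discrete relators} \end{center}

The words of the discrete free group form a countable set, about which the
previous statements say nothing. For them the passage to characteristic zero has
another use: it makes $L^{2}$-Betti numbers available.

\begin{thm}{(See Thm. \ref{resp})}\label{i4}
Let $\Gamma=\langle y_{1},\dots,y_{d}\mid u^{n}\rangle$ be a discrete
one-relator group, where $n\geq 1$ and $u\neq 1$ is not a proper power. If
$\Gamma$ is residually-$p$, then the relation module of its pro-$p$ completion
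$G$ is $\Z_{p}[[G/\langle u\rangle]]$, and $G$ and $\Gamma$ have the same
cohomology with coefficients in finite $p$-primary $G$-modules. In particular
$\cd G\leq 2$ if $n=1$.
\end{thm}

\begin{center} \textit{Relations with other works} \end{center}

The closest earlier work is that of Labute \cite{la}, whose history is told in
\cite{la2}, and of Gildenhuys \cite{gi}. Further results on one-relator pro-$p$
groups are due to Romanovskii \cite{ro}, and to G\"artner \cite{ga}, who relates
Labute's method to higher Massey products. Mikhovich has studied the relation
module through prounipotent groups \cite{mi1}, and has recently expressed the
question in terms of Bousfield--Kan completions \cite{mi2}, where it is recorded
as open.

The ingredients of our proofs have precedents. Computing the rational homology
of a finite cover one representation at a time, for random presentations and
random $3$-manifolds, is an idea found in the work of Dunfield and Thurston
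\cite{dt}. Haar random relators in free profinite groups are studied by Liu and
Wood \cite{lw}. Lemma \ref{growth} is a form of the monotonicity of mod $p$
ranks in $p$-towers, used for instance in \cite{blls}. Deducing asphericity from
the vanishing of a second $L^{2}$-Betti number is classical for discrete groups
(see \cite{lu2}), and Hillman and Schmidt \cite{hs} obtained results in that
spirit for pro-$p$ groups of positive deficiency. \\

\textsf{Notations and conventions:} We fix a prime $p$ and a free pro-$p$ group
$F$ with basis $y_{1},\dots,y_{d}$, where $2\leq d<\infty$. Subgroups of
pro-$p$ groups are closed, and modules are left modules. We write $H^{ab}$ for
the pro-$p$ abelianization of $H$, $\rk$ for the rank over $\Z_{p}$, and
$b_{1}(H)=\rk H^{ab}$.

A subset of a compact group is \emph{negligible} if it is contained in a
countable union of closed sets of Haar measure zero. Such a set is both null and
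meagre. A property holds for \emph{almost every} element if it holds outside a
negligible set.

\section{Reminders on pro-$p$ presentations}

In this section we recall the module of identities of a presentation, and prove
the elementary facts about it which will be needed.

\subsection{The module of identities}

Let $\partial : F\longrightarrow \Z_{p}[[F]]^{d}$ be the Fox derivation. It is
the continuous map which sends $y_{i}$ to the $i$-th basis vector and satisfies
$\partial(gh)=\partial g+g\,\partial h$. For a normal subgroup $N$ of $F$, its
reduction modulo $N$ induces an exact sequence of $\Z_{p}[[F/N]]$-modules
\begin{equation}\label{fox}
0\longrightarrow N^{ab}\stackrel{\partial}{\longrightarrow}
\Z_{p}[[F/N]]^{d}\longrightarrow \Z_{p}[[F/N]]\longrightarrow
\Z_{p}\longrightarrow 0,
\end{equation}
where $F/N$ acts on $N^{ab}$ by conjugation (see \cite[Ch. V, \S 6]{nsw}). We
write $[g]$ for the class of $g\in N$ in $N^{ab}$.

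Let $\rho=(\rho_{1},\dots,\rho_{m})\in F^{m}$. We put
$$R=\nc{\rho_{1},\dots,\rho_{m}},\qquad G=F/R,\qquad \Lambda=\Z_{p}[[G]].$$
The \emph{relation module} $R^{ab}$ is generated over $\Lambda$ by the classes
$[\rho_{j}]$.

\begin{df}
\emph{The \emph{module of identities} $\pi(\rho)$ is the kernel of the map
$\Lambda^{m}\longrightarrow R^{ab}$ which sends $\lambda$ to
$\sum_{j}\lambda_{j}[\rho_{j}]$. We say that $\rho$ is \emph{aspherical} if
$\pi(\rho)=0$.}
\end{df}

By (\ref{fox}) there is an exact sequence
\begin{equation}\label{res}
0\longrightarrow \pi(\rho)\longrightarrow \Lambda^{m}\longrightarrow
\Lambda^{d}\longrightarrow \Lambda\longrightarrow \Z_{p}\longrightarrow 0.
\end{equation}
So if $\rho$ is aspherical, then $\cd G\leq 2$ and $G$ is torsion-free.

Let $U$ be an open normal subgroup of $F$ containing $R$, and let $P=F/U$. We
put
$$\pi_{U}(\rho)=\ker\Big(\Z_{p}[P]^{m}\longrightarrow U^{ab},\quad
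\lambda\mapsto \sum_{j}\lambda_{j}[\rho_{j}]\Big).$$
The projection $\Lambda^{m}\longrightarrow\Z_{p}[P]^{m}$ sends $\pi(\rho)$ into
$\pi_{U}(\rho)$. The cokernel of the map above is $(U/R)^{ab}$, and $U^{ab}$ is
free of rank $(d-1)|P|+1$ over $\Z_{p}$. Therefore
\begin{equation}\label{euler}
b_{1}(U/R)=1+(d-1-m)|P|+\rk\pi_{U}(\rho).
\end{equation}

\subsection{Some lemmas}

\begin{lem}\label{inv}
Let $H$ be an infinite subgroup of $G$. An element of $\Lambda$ which is fixed
by left multiplication by $H$ is zero. The same holds for right multiplication.
\end{lem}

\textit{Proof:} Let $\lambda$ be fixed on the left, and let $V'\subset V$ be open
normal subgroups of $G$. The image of $\lambda$ in $\Z_{p}[G/V']$ is fixed by
$K=(H\cap V)V'/V'$, so it has the form $(\sum_{k\in K}k)\mu$. The image of
$\lambda$ in $\Z_{p}[G/V]$ is thus divisible by $|K|$. Since $H\cap V$ is an
infinite pro-$p$ group, $|K|$ is an arbitrarily large power of $p$ when $V'$
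shrinks. So $\lambda$ has image zero in every $\Z_{p}[G/V]$. The other case is
symmetric. \hfill $\Box$ \\

\begin{prop}\label{faithful}
If $\pi(\rho)\neq 0$, then $G$ acts faithfully on $\pi(\rho)$.
\end{prop}

\textit{Proof:} The kernel of the action is finite by Lemma \ref{inv}. Suppose
that it contains a subgroup $C$ of order $p$. A continuous section of
$G\longrightarrow C\backslash G$ gives an isomorphism of $C$-modules
$\Lambda\simeq\Z_{p}[C]\otimes_{\Z_{p}}\Z_{p}[[C\backslash G]]$, so the Tate
cohomology of $C$ with coefficients in $\Lambda$ vanishes. The sequence
(\ref{res}) then gives
$$H^{1}(C,\pi(\rho))\simeq\widehat{H}^{-2}(C,\Z_{p})\simeq\Z/p.$$
But $\pi(\rho)$ is torsion-free and $C$ acts trivially on it, so that
$H^{1}(C,\pi(\rho))=\operatorname{Hom}(C,\pi(\rho))=0$. This is a
contradiction. \hfill $\Box$ \\

\begin{lem}\label{cyclic}
Let $N_{1}$ and $N_{2}$ be normal subgroups of $F$. If $N=N_{1}N_{2}$ is the
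normal closure of one element, then $N=N_{1}$ or $N=N_{2}$.
\end{lem}

\textit{Proof:} The vector space $N/N^{p}[N,F]$ has dimension at most one, so
one of the $N_{i}$ maps onto it. The normal subgroup $K=N/N_{i}$ of the pro-$p$
group $F/N_{i}$ then satisfies $K=K^{p}[K,F/N_{i}]$, and is therefore trivial.
\hfill $\Box$ \\

\section{Generic asphericity}

We first prove a lemma on semisimple algebras. We then apply it to all the
finite quotients of $F$ at once, and deduce the first three statements of the
introduction. Throughout this section $m\leq d-1$.

\subsection{A lemma of linear algebra}

Let $S$ be a finite-dimensional semisimple $\Q_{p}$-algebra, possibly zero, and
let $M$ be an $S$-module isomorphic to $S^{d-1}$. Fix $c\in M^{m}$ and an
$m\times k$ matrix $s=(s_{jl})$ over $S$. For $z\in M^{k}$ consider the
$S$-linear map
$$\varphi_{z} : S^{m}\longrightarrow M,\qquad
\varphi_{z}(\lambda)=\sum_{j}\lambda_{j}c_{j}+\sum_{l}(\lambda s)_{l}\,z_{l}.$$

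\begin{lem}\label{linalg}
There is a non-zero polynomial function $\Delta$ on the $\Q_{p}$-vector space
$M^{k}$ with the following property: if $\Delta(z)\neq 0$, then $\lambda s=0$
for every $\lambda\in\ker\varphi_{z}$.
\end{lem}

\textit{Proof:} Let $T=\{\lambda\in S^{m} : \lambda s=0\}$. The restriction of
$\varphi_{z}$ to $T$ does not depend on $z$. Let $T_{0}$ be its kernel, and
choose submodules $T_{1}$ and $T_{2}$ with
$$T=T_{0}\oplus T_{1},\qquad S^{m}=T\oplus T_{2}.$$
If $\varphi_{z}$ is injective on $T_{1}\oplus T_{2}$, then its kernel is
$T_{0}\subset T$. So it is enough to find one $z$ for which this injectivity
holds. We can then take for $\Delta$ a maximal minor of the $\Q_{p}$-linear map
$\varphi_{z}|_{T_{1}\oplus T_{2}}$ which does not vanish at that point.

Since $m\leq d-1$, the module $T_{1}\oplus T_{2}$ embeds in $M$. The submodule
$\varphi_{0}(T_{1})$ is isomorphic to $T_{1}$. Comparing the multiplicities of
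simple modules, we see that there is an embedding $\iota$ of $T_{2}$ into a
complement of $\varphi_{0}(T_{1})$ in $M$.

The map $\lambda\mapsto\lambda s$ identifies $T_{2}$ with a direct summand of
$S^{k}$. Every $S$-linear map $T_{2}\longrightarrow M$ is therefore of the form
$\lambda\mapsto\sum_{l}(\lambda s)_{l}z_{l}$ for some $z\in M^{k}$. Apply this
to $\iota-\varphi_{0}|_{T_{2}}$. For the resulting $z$, the map $\varphi_{z}$ is
equal to $\varphi_{0}$ on $T_{1}$ and to $\iota$ on $T_{2}$, so it is injective
on $T_{1}\oplus T_{2}$. \hfill $\Box$ \\

\subsection{Families of presentations}

Let $\widetilde{F}$ be the free pro-$p$ group on
$y_{1},\dots,y_{d},t_{1},\dots,t_{k}$, and let
$W=(W_{1},\dots,W_{m})\in\widetilde{F}^{m}$. For $x\in F^{k}$, substituting
$x_{l}$ for $t_{l}$ gives a tuple $W(x)\in F^{m}$. We write $G_{x}$ for the
group that it defines, and $\Lambda_{x}=\Z_{p}[[G_{x}]]$. Let $s(x)$ be the
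$m\times k$ matrix over $\Lambda_{x}$ whose entries are the images of the Fox
derivatives $(\partial W_{j}/\partial t_{l})(x)$.

\begin{thm}\label{bertini}
Let $A$ be a normal subgroup of $F$. For almost every $x\in A^{k}$ and for every
$\lambda\in\pi(W(x))$, the element $\lambda s(x)\in\Lambda_{x}^{k}$ is fixed by
left multiplication by $A$.
\end{thm}

\textit{Proof:} Fix an open normal subgroup $U$ of $F$, and put $P=F/U$ and
$B=AU/U$. As $B$ is normal in $P$, the element
$$e=1-\frac{1}{|B|}\sum_{b\in B}b$$
is a central idempotent of $\Q_{p}[P]$. An element of a $\Q_{p}[P]$-module is
killed by $e$ if and only if it is fixed by $B$. We put
$$S=e\,\Q_{p}[P],\qquad M=e\,(U^{ab}\otimes_{\Z_{p}}\Q_{p}).$$
Tensor the sequence (\ref{fox}) for $N=U$ with $\Q_{p}$ and multiply it by $e$.
Since $e$ kills the trivial module, we get an exact sequence
$0\rightarrow M\rightarrow S^{d}\rightarrow S\rightarrow 0$. Hence
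$M\simeq S^{d-1}$.

Let $L$ be the image of $A\cap U$ in $U^{ab}$. It is a $\Z_{p}[P]$-submodule,
free of finite rank over $\Z_{p}$. The inclusion $[A,U]\subset A\cap U$ shows
that $B$ acts trivially on $U^{ab}/L$. So $e$ kills
$(U^{ab}/L)\otimes\Q_{p}$, and the map
\begin{equation}\label{onto}
L\otimes_{\Z_{p}}\Q_{p}\longrightarrow M,\qquad z\mapsto ez,
\end{equation}
is surjective. This is the reason why the size of $A$ plays no role.

The set $X_{U}$ of those $x\in A^{k}$ for which every $W_{j}(x)$ lies in $U$ is
a finite union of cosets of $(A\cap U)^{k}$. Consider one of them, and write its
elements as $x=ax^{0}$ with $a\in(A\cap U)^{k}$. The chain rule reads
$$\partial(W_{j}(x))=
\Big(\frac{\partial W_{j}}{\partial y_{i}}(x)\Big)_{1\leq i\leq d}
+\sum_{l}\frac{\partial W_{j}}{\partial t_{l}}(x)\,\partial x_{l}.$$
Modulo $U$, the derivatives of $W_{j}$ which appear here are constant on the
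coset, and $\partial x_{l}=\partial a_{l}+\partial x_{l}^{0}$. By (\ref{fox}) we
obtain the following equality in $U^{ab}$:
\begin{equation}\label{affine}
[W_{j}(ax^{0})]=[W_{j}(x^{0})]+\sum_{l}s_{jl}\,[a_{l}].
\end{equation}
Here $s=(s_{jl})$ is the image of $s(x)$ over $\Z_{p}[P]$, which does not depend
on $a$.

Apply Lemma \ref{linalg} to $c_{j}=e[W_{j}(x^{0})]$ and to the matrix $es$, and
let $\Delta$ be the polynomial that it provides. As (\ref{onto}) is surjective,
$z\mapsto\Delta(ez)$ is a non-zero polynomial function on the lattice $L^{k}$.
Its zero set is closed. It has Haar measure zero, by Fubini's theorem and
induction on the number of variables. The map $a\mapsto[a]$ is a continuous
surjective homomorphism $(A\cap U)^{k}\longrightarrow L^{k}$, so it sends Haar
measure to Haar measure. It follows that the $x=ax^{0}$ with $\Delta(e[a])=0$
form a closed subset of $A^{k}$ of measure zero. Let $E_{U}$ be the union of
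these subsets over the finitely many cosets in $X_{U}$.

Let $x=ax^{0}\in X_{U}\setminus E_{U}$ and $\lambda\in\pi_{U}(W(x))$. By
(\ref{affine}), $e\lambda$ lies in the kernel of $\varphi_{e[a]}$. So
$e\lambda s=0$, which means that $\lambda s\in\Z_{p}[P]^{k}$ is fixed by $B$.

Finally, $F$ has only countably many open normal subgroups, so the union $E$ of
all the $E_{U}$ is negligible. Let $x\notin E$ and $\lambda\in\pi(W(x))$. For
every open normal subgroup $U$ containing the $W_{j}(x)$, we have just seen that
the image of $\lambda s(x)$ in $\Z_{p}[F/U]^{k}$ is fixed by $A$. As
$\Lambda_{x}$ is the inverse limit of these rings $\Z_{p}[F/U]$, the element
$\lambda s(x)$ is fixed by $A$. \hfill $\Box$ \\

\subsection{Application to Serre's question}

\begin{thm}\label{main}
Let $A$ be a normal subgroup of $F$, and let $r_{1},\dots,r_{m}\in F$ with
$m\leq d-1$. For almost every $x\in A^{m}$, either
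$(r_{1}x_{1},\dots,r_{m}x_{m})$ is aspherical, or
$A\subset\nc{r_{1}x_{1},\dots,r_{m}x_{m}}$.
\end{thm}

\textit{Proof:} Apply Theorem \ref{bertini} with $k=m$ and $W_{j}=r_{j}t_{j}$.
The matrix $s(x)$ is diagonal with entries $r_{j}$, hence invertible. So for
almost every $x$ the group $A$ acts trivially on $\pi(W(x))$. By Proposition
\ref{faithful}, either $\pi(W(x))=0$ or the image of $A$ in $G_{x}$ is trivial.
\hfill $\Box$ \\

\begin{cor}\label{coset}
Let $r\in F$, and let $A$ be a normal subgroup of $F$. For almost every $x\in A$
one of the following holds:
$$\cd F/\nc{rx}\leq 2,\qquad \nc{rx}=\nc{r}\supset A,\qquad
\nc{rx}=A\ni r.$$
In particular, if $r\notin A$ and $A\not\subset\nc{r}$, then
$\cd F/\nc{rx}\leq 2$ for almost every $x\in A$.
\end{cor}

\textit{Proof:} If $A\subset\nc{rx}$, then $\nc{rx}=\nc{r}A$, and this group is
equal to $\nc{r}$ or to $A$ by Lemma \ref{cyclic}. So the corollary follows from
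Theorem \ref{main}. \hfill $\Box$ \\

Taking for $r$ a $p$-th power gives the following statement.

\begin{cor}
Let $w\in F$, and let $A$ be a normal subgroup of $F$ which does not contain
$w^{p}$. The question of Serre and Gildenhuys has a positive answer for almost
every relator in the coset $w^{p}A$.
\end{cor}

We now turn to products of two conjugacy classes.

\begin{thm}\label{bend}
Let $u,v\in F$ be such that neither of $\nc{u}$ and $\nc{v}$ contains the other,
and put $G_{x}=F/\nc{uxvx^{-1}}$. For almost every $x\in F$, either
$uxvx^{-1}$ is aspherical, or the image of $v$ in $G_{x}$ is a non-trivial
element of finite order.
\end{thm}

\textit{Proof:} The image of $v$ is never trivial. Otherwise we would have
$\nc{uxvx^{-1}}=\nc{u}\nc{v}$, which is excluded by Lemma \ref{cyclic}.

Apply Theorem \ref{bertini} with $A=F$ and $W=utvt^{-1}$, for which
$s(x)=u(1-xvx^{-1})$. The group $G_{x}$ is infinite, because $d\geq 2$. By Lemma
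\ref{inv}, for almost every $x$ we have
$$\lambda u\,(1-xvx^{-1})=0\qquad\text{for all }\lambda\in\pi(W(x)).$$
So $\lambda u$ is fixed on the right by the subgroup generated by $xvx^{-1}$. If
$v$ has infinite order in $G_{x}$, a second application of Lemma \ref{inv} gives
$\lambda=0$. \hfill $\Box$ \\

\subsection{Examples and counterexamples}

\begin{itemize}

\item Let $w=y_{1}$ and $N=\nc{w}$, and let $A=\gamma_{n}(N)$ be the $n$-th term
of the lower central series of $N$, for any $n>p$. We have $w^{p}\notin A$, as
one sees in $F^{ab}$.

Let us check that $A\not\subset\nc{w^{p}}$. The group $F/\nc{w^{p}}$ is the free
pro-$p$ product of $\Z/p$ and a non-trivial free group, so it has a non-abelian
free open normal subgroup $\Phi$. The image of $N$ is infinite, as it maps onto
the base of $\Z/p\wr\Z_{p}$. It therefore meets $\Phi$ in a non-trivial normal
subgroup. Such a subgroup is non-abelian free, so the image of $N$ is not
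nilpotent.

Corollary \ref{coset} now shows that
$$G=F/\nc{w^{p}x}$$
has cohomological dimension $2$ for almost every $x\in\gamma_{n}(N)$. It is not
free, since the relator is a non-trivial element of the Frattini subgroup.

None of these relators is accessible through its initial form. If $w$ has degree
$a$ for the Zassenhaus filtration defined by any positive weights on any basis,
then $w^{p}$ has degree $pa$ and $x$ has degree at least $na$. So $w^{p}x$ and
$w^{p}$ always have the same initial form.

Nor can one conclude by finding a poly-$\Z_{p}$ quotient of $G$ in which the Fox
derivative is non-zero modulo $p$. The image of $N$ in $G$ has abelianization of
exponent $p$, so it is trivial in every such quotient, and the image of
$\partial(w^{p}x)$ in $\F_{p}[[F/N]]^{d}$ is zero.

\item The second alternative in Theorem \ref{main} cannot be removed. Let
$w\neq 1$ and $A=[\nc{w^{p}},F]$. Then $\nc{w^{p}x}=\nc{w^{p}}$ for every
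$x\in A$, and the quotient has torsion. This coset contains Gildenhuys's
example.

\item The hypothesis $m\leq d-1$ is sharp. Take $m=d$ and $A=F$. All the tuples
close enough to $(y_{1}^{p},y_{2},\dots,y_{d})$ define the group $\Z/p$, and
they form a set of positive measure.

\end{itemize}

\section{Betti numbers and discrete relators}

In this section we fix one presentation. We show that a single non-zero identity
is visible in the rational homology of every small open normal subgroup, and we
compare this with $L^{2}$-Betti numbers.

\subsection{Growth of rational Betti numbers}

\begin{lem}\label{growth}
Let $G$ be a pro-$p$ group and $0\neq\lambda\in\Z_{p}[[G]]^{m}$. There exist
$\varepsilon>0$ and an open normal subgroup $V_{0}$ such that, for every open
normal subgroup $V\subset V_{0}$ of $G$, the submodule of $\Z_{p}[G/V]^{m}$
generated by the image of $\lambda$ has rank at least $\varepsilon[G:V]$.
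\end{lem}

\textit{Proof:} After dividing $\lambda$ by a power of $p$, we can choose $V_{0}$
so that its image in $\F_{p}[G/V_{0}]^{m}$ is non-zero. Let $H=V_{0}/V$, and let
$\overline{\lambda}$ be the image of $\lambda$ in $\F_{p}[G/V]^{m}$. By the
choice of $V_{0}$ we have $(\sum_{h\in H}h)\overline{\lambda}\neq 0$.

Since $H$ is a $p$-group, every non-zero left ideal of $\F_{p}[H]$ contains
$\sum_{h\in H}h$. So $\overline{\lambda}$ has zero annihilator in $\F_{p}[H]$.
The translates of the image of $\lambda$ by the elements of $H$ are thus
linearly independent modulo $p$, hence over $\Z_{p}$. We can take
$\varepsilon=1/[G:V_{0}]$. \hfill $\Box$ \\

\begin{prop}\label{betti}
Let $\rho\in F^{m}$ be a presentation of $G$ which is not aspherical. There
exists $\varepsilon>0$ such that
$$b_{1}(V)\geq(d-1-m+\varepsilon)[G:V]$$
for every small enough open normal subgroup $V$ of $G$.
\end{prop}

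\textit{Proof:} Apply Lemma \ref{growth} to a non-zero element of $\pi(\rho)$,
and use (\ref{euler}). \hfill $\Box$ \\

For instance, a pro-$p$ group with two generators and one relation has
cohomological dimension at most $2$ if the numbers $b_{1}(V)$ are bounded. No
hypothesis on the torsion of $V^{ab}$ is needed.

\subsection{Completions of one-relator groups}

We will use the following published results. Let
$\Gamma=\langle y_{1},\dots,y_{d}\mid u^{n}\rangle$ be a discrete group, where
$d\geq 2$, $n\geq 1$, and $u\neq 1$ is not a proper power in the discrete free
group. Put $\nu=1+u+\dots+u^{n-1}$.

\begin{enumerate}
\item[(a)] (Lyndon \cite{ly}, see also \cite{ls}.) The element $u$ has order $n$
in $\Gamma$, and the relation module of $\Gamma$ is $\Z[\Gamma/\langle
u\rangle]$. So there is a free resolution of $\Z$
$$\cdots\longrightarrow\Z\Gamma\stackrel{\nu}{\longrightarrow}\Z\Gamma
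\stackrel{u-1}{\longrightarrow}\Z\Gamma
\stackrel{\partial(u^{n})}{\longrightarrow}\Z\Gamma^{d}\longrightarrow\Z\Gamma,$$
in which the labelled maps are right multiplications.

\item[(b)] (Dicks and Linnell \cite{dl}.) The first $L^{2}$-Betti number of
$\Gamma$ is $d-1-1/n$.

\item[(c)] (L\"uck \cite{lu1}.) If $(\Gamma_{i})$ is a decreasing sequence of
normal subgroups of finite index in a finitely presented group $\Gamma$, with
trivial intersection, then $b_{1}(\Gamma_{i})/[\Gamma:\Gamma_{i}]$ tends to the
first $L^{2}$-Betti number of $\Gamma$.
\end{enumerate}

\begin{thm}\label{resp}
Suppose that $\Gamma$ is residually-$p$. Let $G=F/R$ be its pro-$p$ completion,
where $R=\nc{u^{n}}$. Then $R^{ab}\simeq\Z_{p}[[G/\langle u\rangle]]$, and the
map $H^{*}(G,D)\longrightarrow H^{*}(\Gamma,D)$ is an isomorphism for every
finite $p$-primary $G$-module $D$. If $n=1$, then $\cd G\leq 2$.
\end{thm}

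\textit{Proof:} The group $\Gamma$ embeds in $G$, so $C=\langle u\rangle$ has
order $n$ in $G$. As in the proof of Proposition \ref{faithful}, $\Lambda$ is an
induced right $C$-module. Hence the kernel of right multiplication by $\nu$ on
$\Lambda$ is $\Lambda(u-1)$, and the kernel of right multiplication by $u-1$ is
$\Lambda\nu$.

Since $u$ commutes with the relator, we have $\Lambda(u-1)\subset\pi(u^{n})$.
Suppose that the inclusion is strict. Then there is $\lambda\in\pi(u^{n})$ with
$\lambda\nu\neq 0$. Apply Lemma \ref{growth} to $\lambda\nu$. Let $V=U/R$ be a
small open normal subgroup of $G$, with $C\cap V=1$, and let $P=G/V$.

Consider right multiplication by $\nu$ on $\pi_{U}(u^{n})$. Its kernel contains
$\Z_{p}[P](u-1)$, which has rank $(1-1/n)|P|$. Its image contains the submodule
generated by the image of $\lambda\nu$, which has rank at least
$\varepsilon|P|$. Formula (\ref{euler}) gives
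$$b_{1}(V)\geq(d-1-1/n+\varepsilon)[G:V].$$

Now $\Gamma\cap V$ is a normal subgroup of $\Gamma$ of index $[G:V]$, and its
pro-$p$ completion is $V$. So $b_{1}(\Gamma\cap V)=b_{1}(V)$. Letting $V$ run
through a decreasing sequence with trivial intersection, we contradict (b) and
(c).

We have shown that $\pi(u^{n})=\Lambda(u-1)$, which is the first assertion. It
follows that the complex in (a) remains exact when $\Z\Gamma$ is replaced by
$\Lambda$, and is then a free resolution of $\Z_{p}$. The two resolutions give
the same complex of cochains with values in $D$, which proves the second
assertion. If $n=1$, then $u=1$ in $G$, so $\pi(u)=0$. \hfill $\Box$ \\

\subsection{Limits of the method}\label{critique}

The question of Serre and Gildenhuys remains open, even for torsion-free groups.
The negligible set of Theorem \ref{main} is not empty in general, since the coset
$w^{p}A$ contains $w^{p}$, and we do not know that its non-aspherical members
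are all equivalent to $p$-th powers. Theorem \ref{resp} says nothing about
discrete one-relator groups which are not residually-$p$.

What we have shown is that a counterexample $r$ would have to be exceptional in
two ways. By Corollary \ref{coset}, it would be destroyed by almost every
perturbation inside any normal subgroup $A$ with $r\notin A$ and
$A\not\subset\nc{r}$. So no congruence condition modulo such a subgroup can
produce one. By Proposition \ref{betti}, the rational first Betti numbers of its
small open normal subgroups would exceed the value predicted by the Euler
characteristic by a fixed proportion of the index.

\end{document}
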